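\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{{\mathbb R}}
\newcommand\N{{\mathbb N}}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\Q{{\mathbb Q}}
\newcommand\G{{\mathcal G}}
\newcommand\LL{{\mathcal L}}
\newcommand\RR{\overline{\mathbb R}}

\title{Infinite-dimensional Gaussian and log-concave measures are not convex inner regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every infinite-dimensional Gaussian measure, we construct a convex set of full measure all of whose compact convex subsets are null. This answers in the negative the question of convex inner regularity for Wiener measure. More generally, among log-concave measures, laws with trivial tail and square-integrable ergodic laws, convex inner regularity holds exactly for those carried by countably many finite-dimensional subspaces.
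\end{abstract}

\section{Failure of convex inner regularity} \label{sec.1}

Talagrand's convexity problem \cite{T95} was recently solved by Hua, Song and Tudose \cite{HST26}, after earlier work of Song \cite{S26}. Write $\gamma_n$ for the standard Gaussian measure on $\R^n$. Their theorem provides an integer $q$ and a number $c<1$ such that, for every $n$ and every compact $A\subset\R^n$ with $\gamma_n(A)\geq c$, some compact convex set $K$ satisfies
\begin{equation} \label{eq.hst}
K \, \subset \, A+\cdots+A \quad (q \text{ terms}) \qquad \text{and} \qquad \gamma_n(K) \, \geq \, \frac12 .
\end{equation}
Since $q$ does not depend on $n$, this passes to infinite dimension. There, if $A$ lies in a convex set $C$, it produces a large compact convex subset of the dilate $qC$. This note is concerned with the older question of finding one in $C$ itself.

Throughout, $E$ is a separable Fr\'echet space, for example a separable Banach space or $\R^\N$, and $\mu$ is a Borel probability measure on $E$. By a \emph{functional} we mean a continuous affine map from $E$ to $\R$. The measure $\mu$ is \emph{convex inner regular} if, for every convex Borel set $C$,
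\begin{equation} \label{eq.regular}
\mu(C) \, = \, \sup \big\{ \mu(K) \, ; \, K\subset C \text{ compact and convex} \big\}.
\end{equation}
Without the convexity requirement on $K$, this is Ulam's theorem. In finite dimension the convex hull of a compact set is compact. Hence \eqref{eq.regular} holds whenever $\mu$ is carried by a countable union of finite-dimensional subspaces, a union which may be taken increasing. We then say that $\mu$ is \emph{countably finite-dimensional}.

In 1976, von Weizs\"acker \cite{W76} showed that \eqref{eq.regular} can fail, for a convex $G_\delta$ set and a measure designed for the purpose. To our knowledge, it has remained open whether \eqref{eq.regular} holds for Wiener measure, or for Gaussian measures in general (see \cite{B98} for background). Call a convex Borel set \emph{hollow} if all its compact convex subsets are $\mu$-null. The Gaussian case is settled by the following statement.

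\begin{theorem} \label{thm.gauss}
Let $\gamma$ be a centered Gaussian measure on $E$ with infinite-dimensional support.
\begin{itemize}
\item[(i)] There is a symmetric $\sigma$-compact convex set of measure $1$ which is hollow.
\item[(ii)] For every $\delta>0$, there is a symmetric convex $G_\delta$ set of measure at least $1-\delta$ which is hollow.
\end{itemize}
\end{theorem}

The two Borel classes are the lowest possible. Closed convex sets satisfy \eqref{eq.regular}, because compact subsets of $E$ have compact closed convex hulls. So do open convex sets, which are increasing unions of sequences of closed convex sets. Moreover, $\delta=0$ is impossible in (ii). Indeed, a convex $G_\delta$ set $C$ of full measure is comeager in the support $F$ of $\gamma$, which is a closed linear subspace. For each $z\in F$ it therefore meets $2z-C$, so that $C\supset F$.

\begin{corollary}
A Gaussian measure on $E$ is convex inner regular if and only if its support is finite-dimensional. In particular, Wiener measure on $C[0,1]$ is not convex inner regular.
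\end{corollary}

The closest earlier result is due to Johnston \cite{J25}. He showed that the sum in \eqref{eq.hst} cannot be replaced by the set of convex combinations of $q$ points of $A$, even when $q$ is allowed to grow slowly with $n$. The idea of testing a point through the empirical distribution of its coordinates is found there, and a Gaussian example as in (i) can also be extracted from his theorem by a category argument. Our construction is direct and does not use that theorem. The sets it gives in (ii) are stable even under countably infinite convex combinations. It also extends to the non-Gaussian measures treated in Section~\ref{sec.2}.

The plan is to remove from a large convex set a null set which meets every compact convex set of positive measure, and to do so without destroying convexity. The points of intersection are conditional barycenters.

\begin{lemma} \label{lem.bary}
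Let $X$ be a random vector in $E$, let $K\subset E$ be compact and convex, and let $\Omega_0\subset\{X\in K\}$ be an event of positive probability. Set $\Q=\PP(\,\cdot\,|\,\Omega_0)$. Let $\G$ be a $\sigma$-field, let $(f_i)$ be a sequence of functionals, and let $(h_i)$ be random variables with $\E(h_i^2\,|\,\G)\leq1$ and $\E(h_ih_j\,|\,\G)=0$ for $i\neq j$. Put $\beta_i=\E_\Q(h_i\,|\,\G)$. Then, $\Q$-almost surely,
$$
\|\beta\|^2 \, = \, \sum_{i\geq1}\beta_i^2 \, < \, \infty,
$$
and there is a point $b\in K$ such that $f_i(b)=\E_\Q\big(f_i(X)\,|\,\G\big)$ for every $i$.
\end{lemma}

\begin{proof}
Under $\Q$, the conditional law of $X$ given $\G$ is carried by $K$, and we take for $b$ its barycenter. Let $p=\PP(\Omega_0\,|\,\G)$, which is $\Q$-almost surely positive. Then $\beta_i=\E(h_i 1_{\Omega_0}\,|\,\G)/p$, and Bessel's inequality, applied conditionally on $\G$, gives $\sum_i\beta_i^2\leq1/p$.
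\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.gauss}]
By orthonormalization in $L^2(\gamma)$, there are continuous linear functionals $f_1,f_2,\ldots$ which are independent standard normal variables under $\gamma$. Set $m=\sqrt{2/\pi}$ and $a_n=n^{2/3}$. For $r,R>0$, define
\begin{equation} \label{eq.sets}
\begin{split}
D_r & \, = \, \Big\{ x\in E \, ; \, \sum_{i\leq n}|f_i(x)| \leq mn+ra_n \text{ for all } n\geq1 \Big\}, \\
N_R & \, = \, \Big\{ x\in E \, ; \, \sum_{i\leq n}\min\big(|f_i(x)|,R\big) \geq mn-Ra_n \text{ for all } n\geq1 \Big\}.
\end{split}
\end{equation}
These sets are closed and symmetric, they increase with $r$ and $R$, and $D_r$ is convex. Let $D=\bigcup_r D_r$ and $N=\bigcup_R N_R$, where the unions may be restricted to integers. The law of the iterated logarithm gives $\gamma(D)=1$. Since $\int\min(|f_1|,R)\,d\gamma<m$ for every $R$, the law of large numbers gives $\gamma(N)=0$.

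We first check that $D_r\setminus N$ is convex. For real $u,v$ and $0<\lambda<1$,
$$
\min\big(|\lambda u+(1-\lambda)v|,R\big) \, \leq \, \lambda\min\big(|u|,R/\lambda\big)+(1-\lambda)|v| .
$$
Suppose that $y\in D_r$ and $\lambda x+(1-\lambda)y\in N_R$. Apply this inequality to $u=f_i(x)$ and $v=f_i(y)$, and sum over $i\leq n$. The result is
$$
\lambda\sum_{i\leq n}\min\big(|f_i(x)|,R/\lambda\big)
\, \geq \, mn-Ra_n-(1-\lambda)(mn+ra_n) \, \geq \, \lambda mn-(R+r)a_n ,
$$
so that $x\in N_{(R+r)/\lambda}$. In other words,
\begin{equation} \label{eq.face}
x\notin N, \quad y\in D, \quad 0<\lambda<1 \qquad \Longrightarrow \qquad \lambda x+(1-\lambda)y\notin N .
\end{equation}
Hence $D_r\setminus N$ and $D\setminus N$ are convex.

We next show that $N$ meets every compact convex set $K$ with $\gamma(K)>0$. Let $X$ have law $\gamma$, and let $\G$ be generated by the signs $\varepsilon_i$ of the $f_i(X)$. The variables $h_i=|f_i(X)|-m$ are centered, have variance less than $1$, and are independent of each other and of $\G$. Lemma~\ref{lem.bary}, with $\Omega_0=\{X\in K\}$, provides a point $b\in K$ such that
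\begin{equation} \label{eq.cube}
f_i(b) \, = \, \varepsilon_i(m+\beta_i), \quad i\geq1, \qquad \text{with } \|\beta\|<\infty .
\end{equation}
For $R\geq\max(m,\|\beta\|)$ and every $n$, it follows that
$$
\sum_{i\leq n}\min\big(|f_i(b)|,R\big) \, \geq \, \sum_{i\leq n}\big(m-|\beta_i|\big) \, \geq \, mn-\|\beta\|\sqrt n \, \geq \, mn-Ra_n .
$$
Thus $b\in K\cap N$.

Consequently $D\setminus N$ is hollow, and so are its convex Borel subsets. For large $r$, the $G_\delta$ set $D_r\setminus N$ proves (ii). For (i), take symmetric compact sets $A_j\subset D\setminus N$ with $\gamma(A_j)\to1$. The convex hull of $\bigcup_j A_j$ is $\sigma$-compact, has full measure, and lies in $D\setminus N$.
\end{proof}

The stability under countable combinations mentioned above follows from \eqref{eq.face}. In a convergent series $\sum_j\lambda_jx_j$, with $x_j\in D_r\setminus N$ and positive weights of sum $1$, the terms with $j\geq2$ add up to $(1-\lambda_1)y$ for some $y$ in the closed convex set $D_r$. The sum of the series is therefore in $D_r\setminus N$.

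\section{Mixing sequences and zero-one laws} \label{sec.2}

The preceding proof used only a sequence of independent, symmetric and unbounded functionals. Approximate versions of such sequences exist for many measures, and this leads to a dichotomy.

Following Borell \cite{B74}, $\mu$ is log-concave if all its finite-dimensional continuous linear images are log-concave. A measure on $\R^\N$ has trivial tail if it takes only the values $0$ and $1$ on $\bigcap_n\sigma(x_i\,;\,i>n)$. This class contains every product measure.

\begin{theorem} \label{thm.general}
Assume one of the following.
\begin{itemize}
\item[(a)] $\mu$ is log-concave.
\item[(b)] All functionals belong to $L^2(\mu)$, and $\mu$ is invariant and ergodic under a continuous affine map $T:E\to E$.
\item[(c)] $E=\R^\N$ and $\mu$ has trivial tail.
\end{itemize}
Then $\mu$ is convex inner regular if and only if it is countably finite-dimensional. If it is not, there is a hollow $\sigma$-compact convex set of full measure. In cases (a) and (b), there are then also hollow convex $G_\delta$ sets of measure arbitrarily close to $1$.
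\end{theorem}

Case (b) includes the laws of all ergodic stationary sequences with finite variance. No moment assumption is made in case (c).

We use R\'enyi's notion of mixing convergence \cite{R58}, on the compact space $\RR=[-\infty,+\infty]$. Let $\LL$ be the set of probability measures $\nu$ on $\RR$ for which there are functionals $f_n$ with
\begin{equation} \label{eq.mixing}
\int_E Z\,\varphi(f_n)\,d\mu \, \longrightarrow \, \int_E Z\,d\mu\int_{\RR}\varphi\,d\nu
\qquad \text{for all } Z\in L^1(\mu), \ \varphi\in C(\RR).
\end{equation}
Both $L^1(\mu)$ and $C(\RR)$ are separable. So $\nu\in\LL$ as soon as, for any finitely many pairs $(Z,\varphi)$, a single functional makes the two sides of \eqref{eq.mixing} as close as desired. In particular, $\LL$ is weakly closed. It is also stable under the maps $t\mapsto at+a'$ with $a\neq0$.

If $\nu,\nu'\in\LL$ are carried by $\R$, then $\nu*\nu'\in\LL$. To see this, let $(f_n')$ be a sequence for $\nu'$, and put $\psi(t)=\int\varphi(t+s)\,d\nu'(s)$, so that $\psi\in C(\RR)$. For a fixed functional $f$, we have $\int Z\varphi(f+f_n')\,d\mu\to\int Z\psi(f)\,d\mu$, by approximation of $f$ by simple functions and uniform continuity of $\varphi$ on $\R$. Now let $f$ run along a sequence for $\nu$.

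The next lemma replaces mixing by independence. It is a case of the approximation method of Berkes and Philipp \cite{BP79}, in the spirit of the subsequence principle \cite{A77}.

\begin{lemma} \label{lem.coupling}
For $i\geq1$, let $\nu_i\in\LL$ and $0<M_i<\infty$, and set $\tau_i(t)=\max(-M_i,\min(t,M_i))$. There are functionals $f_i$ and, on one probability space, a vector $X$ with law $\mu$ and independent variables $\xi_i$ with laws $\nu_i$, such that almost surely
\begin{equation} \label{eq.coupling}
\big|\tau_i\big(f_i(X)\big)-\tau_i(\xi_i)\big| \, \leq \, 2^{-i} \qquad \text{for all large } i .
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ have law $\mu$, and let $W_1,W_2,\ldots$ be uniform on $[0,1]$, all these being independent. For each $i$, partition $\RR$ into finitely many intervals, on each of which $\tau_i$ varies by at most $2^{-i}$, and whose finite endpoints are not atoms of $\nu_i$. Let $p_i$ be the distribution induced by $\nu_i$ on these intervals. Once $f_i$ is chosen, denote by $U_i$ the interval containing $f_i(X)$.

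Suppose $f_1,\ldots,f_{i-1}$ are chosen. The vector $U_{<i}=(U_1,\ldots,U_{i-1})$ takes finitely many values. By \eqref{eq.mixing}, we may choose $f_i$ so that the conditional law of $U_i$ given $U_{<i}$ is almost surely within $2^{-i}$ of $p_i$ in total variation. By maximal coupling, construct an interval $U_i'$ with conditional law $p_i$ given $U_{<i}$ and with $\PP(U_i'\neq U_i)\leq2^{-i}$. Then draw $\xi_i$ from $\nu_i$ conditioned on $U_i'$. Both steps can be carried out as functions of $(U_{<i},U_i,W_i)$.

Given $U_{<i}$ and $W_1,\ldots,W_{i-1}$, which determine $\xi_1,\ldots,\xi_{i-1}$, the variable $\xi_i$ has law $\nu_i$. So the $\xi_i$ are independent, and \eqref{eq.coupling} follows from the Borel-Cantelli lemma.
\end{proof}

There are two obstructions to convex inner regularity, according to whether the limit laws are integrable or not.

\begin{lemma} \label{lem.A}
Suppose that $\LL$ contains a symmetric law $\nu$ on $\R$ with unbounded support and finite first moment. Then there are a hollow convex Borel set of full measure, and hollow convex $G_\delta$ sets of measure arbitrarily close to $1$.
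\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem.coupling} with $\nu_i=\nu$ and with $M_i$ such that $\nu(|t|>M_i-1)\leq2^{-i}$. Almost surely, the truncations in \eqref{eq.coupling} are inactive for large $i$, so that
\begin{equation} \label{eq.summable}
\sum_{i\geq1}\big|f_i(X)-\xi_i\big| \, < \, \infty .
\end{equation}
Put $m=\E|\xi_1|$ and $m_i=\E\min(|\xi_1|,i^{1/4})$, so that $m_i$ increases to $m$. Choose a deterministic sequence $a_n=o(n)$ such that
$$
a_n \, \geq \, n^{3/4}+\sum_{i\leq n}(m-m_i)
\qquad \text{and} \qquad
\sum_{i\leq n}\big(|\xi_i|-m\big) \, = \, O(a_n) \quad \text{almost surely}.
$$
The second requirement can be met by the law of large numbers. Indeed, if $S_n/n\to0$ almost surely, pick increasing integers $n_k$ with $\PP(\sup_{n\geq n_k}|S_n|/n>1/k)\leq2^{-k}$, and ask that $a_n\geq n/k$ for $n_k\leq n<n_{k+1}$.

With these $f_i$, $m$ and $a_n$, define $D_r$ and $N_R$ by \eqref{eq.sets}, and let $D$ and $N$ be their unions. By \eqref{eq.summable}, $\mu(D)=1$. Since $\nu$ has unbounded support, $\E\min(|\xi_1|,R)<m$ for all $R$, and so $\mu(N)=0$. The proof of \eqref{eq.face} used only that the $f_i$ are affine. Therefore $D\setminus N$ and the $G_\delta$ sets $D_r\setminus N$ are convex.

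It remains to show that $N$ meets any compact convex set $K$ with $\mu(K)>0$. Fix $\kappa<\infty$ so that
$$
\Omega_0 \, = \, \Big\{X\in K, \ \sum_{i\geq1}|f_i(X)-\xi_i|\leq\kappa\Big\}
$$
has positive probability. Let $\varepsilon_i$ be the sign of $\xi_i$, decided by an independent fair coin when $\xi_i=0$. The $\sigma$-field $\G$ generated by these signs is independent of the sequence $(|\xi_i|)$. We may thus apply Lemma~\ref{lem.bary} with
$$
h_i \, = \, i^{-1/4}\big(\min(|\xi_i|,i^{1/4})-m_i\big).
$$
Let $\Delta_i=\E_\Q\big(|f_i(X)-\xi_i|\,\big|\,\G\big)$, so that $\sum_i\Delta_i\leq\kappa$. The point $b\in K$ satisfies
$$
|f_i(b)| \, \geq \, \varepsilon_if_i(b) \, \geq \, \E_\Q\big(|\xi_i|\,\big|\,\G\big)-\Delta_i \, \geq \, m_i-i^{1/4}|\beta_i|-\Delta_i .
$$
The right-hand side is at most $m$, so it also bounds $\min(|f_i(b)|,R)$ from below when $R\geq m$. By the Cauchy-Schwarz inequality,
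$$
\sum_{i\leq n}\min\big(|f_i(b)|,R\big) \, \geq \, \sum_{i\leq n}m_i-n^{3/4}\|\beta\|-\kappa \, \geq \, mn-\big(1+\|\beta\|+\kappa\big)a_n .
$$
Hence $b\in N_R$ for large $R$.
\end{proof}

\begin{lemma} \label{lem.B}
Suppose that for every $\delta>0$ there is $\nu\in\LL$ with $\int\min(|t|,1)\,d\nu<\delta$ and $\int t_+\,d\nu=\infty$. Then there is a hollow convex Borel set of full measure.
\end{lemma}

\begin{proof}
For $k\geq1$, let $\nu^{(k)}$ be such a law for $\delta=2^{-k}$. Choose $L_k\geq2$ so large that the mean $m_k$ of $\min(t,L_k)$, under $\nu^{(k)}$ conditioned on $[-1,+\infty]$, is at least $3$. Split $\N$ into consecutive finite blocks $I_k$ with $|I_k|\geq kL_k^2$. Apply Lemma~\ref{lem.coupling} with $\nu_i=\nu^{(k)}$ and $M_i=L_k$ for $i\in I_k$. Set
$$
\rho_k(x) \, = \, \frac1{|I_k|}\sum_{i\in I_k}\min\big(|f_i(x)|,1\big),
\qquad V \, = \, \big\{x\in E\,;\,\rho_k(x)\to0\big\}.
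$$
The Borel set $V$ is convex, since $\rho_k(\lambda x+(1-\lambda)y)\leq\rho_k(x)+\rho_k(y)$ for $0\leq\lambda\leq1$. Moreover,
\begin{equation} \label{eq.small}
\frac1{|I_k|}\sum_{i\in I_k}\min\big(|\xi_i|,1\big) \, \longrightarrow \, 0 \qquad \text{almost surely},
\end{equation}
because the expectations are summable in $k$. With \eqref{eq.coupling}, this gives $\mu(V)=1$.

Let $K$ be compact and convex with $\mu(K)>0$. Let $\Omega_0$ be the event that $X\in K$ and that the inequality in \eqref{eq.coupling} holds for all $i\geq i_0$. It has positive probability for large $i_0$. Let $\G$ be generated by the indicators $\sigma_i=1_{\{\xi_i\geq-1\}}$, and put
$$
h_i \, = \, \sigma_i\big(\tau_i(\xi_i)-m_k\big)/L_k, \qquad i\in I_k .
$$
Given $\G$, these variables are independent and centered, with variance at most $1$. So Lemma~\ref{lem.bary} applies.

Take $i\geq i_0$ in $I_k$. On $\Omega_0\cap\{\sigma_i=1\}$ we have $\tau_i(f_i(X))\geq\tau_i(\xi_i)-\frac12>-L_k$, and hence $f_i(X)\geq\tau_i(\xi_i)-\frac12$. Therefore, when $\sigma_i=1$,
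$$
f_i(b) \, \geq \, m_k+L_k\beta_i-\frac12 .
$$
It follows that $f_i(b)\geq1$ unless $\sigma_i=0$ or $|\beta_i|>1/L_k$. The proportion of indices of the first kind in $I_k$ tends to $0$ by \eqref{eq.small}. The proportion of the second kind is at most $L_k^2\|\beta\|^2/|I_k|\leq\|\beta\|^2/k$. Thus $\rho_k(b)\to1$, $\Q$-almost surely, and $K$ is not contained in $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.general}]
Countably finite-dimensional measures were seen in Section~\ref{sec.1} to be convex inner regular. Assume that $\mu$ is not of this kind. As at the end of the proof of Theorem~\ref{thm.gauss}, a hollow convex set of full measure contains a $\sigma$-compact one. It therefore suffices to verify the hypothesis of Lemma~\ref{lem.A} in cases (a) and (b), and that of Lemma~\ref{lem.A} or Lemma~\ref{lem.B} in case (c). Let $X$ and $X'$ be independent with law $\mu$.

\medskip

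\emph{Cases (a) and (b).} In both cases all functionals are square-integrable. The centered ones span an infinite-dimensional subspace of $L^2(\mu)$. Otherwise, a subspace of finite codimension in the dual of $E$ would consist of functionals constant on the support of $\mu$, and this support would be finite-dimensional. Let $e_1,e_2,\ldots$ be centered functionals, orthonormal in $L^2(\mu)$.

We claim that there are finite vectors $Y_n$ of functionals such that, in probability,
\begin{equation} \label{eq.shell}
|Y_n(X)|^2 \, \to \, 1 \qquad \text{and} \qquad \big\langle Y_n(X),Y_n(X')\big\rangle \, \to \, 0 .
\end{equation}
In case (a), take $Y_n=n^{-1/2}(e_1,\ldots,e_n)$. The scalar product in \eqref{eq.shell} has second moment $1/n$. The first limit is Klartag's thin shell theorem \cite{K07}: there is a sequence $\delta_n\to0$ such that $\PP\big(\big||Y|/\sqrt n-1\big|\geq\delta_n\big)\leq\delta_n$ for every centered log-concave vector $Y$ in $\R^n$ with identity covariance.

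In case (b), take
$$
Y_n \, = \, (n\ell)^{-1/2}\,\big(e_j\circ T^s\big)_{1\leq j\leq n,\ 1\leq s\leq\ell}\, .
$$
By the ergodic theorem, the first limit holds if $\ell=\ell(n)$ is large enough. For each $s$, the functions $e_j\circ T^s$ are orthonormal. By Bessel's inequality, the second moment of the scalar product is
$$
\frac1{n^2\ell^2}\sum_{s,s'\leq\ell}\ \sum_{j,j'\leq n}\big\langle e_j\circ T^s,e_{j'}\circ T^{s'}\big\rangle_{L^2(\mu)}^2 \, \leq \, \frac1n .
$$
This proves the claim.

We now use Sudakov's argument on typical projections \cite{S78}. Let $\theta_n$ be a standard Gaussian vector of the same dimension as $Y_n$. For a bounded real function $Z$ and $t\in\R$, set $J_n=\int Ze^{it\langle\theta_n,Y_n\rangle}d\mu$. Averaging over $\theta_n$ and using \eqref{eq.shell},
\begin{equation*}
\begin{split}
\E J_n & \, = \, \E\Big(Z(X)\,e^{-t^2|Y_n(X)|^2/2}\Big) \, \longrightarrow \, e^{-t^2/2}\int Z\,d\mu, \\
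\E|J_n|^2 & \, = \, \E\Big(Z(X)Z(X')\,e^{-t^2|Y_n(X)-Y_n(X')|^2/2}\Big) \, \longrightarrow \, e^{-t^2}\Big(\int Z\,d\mu\Big)^2 .
\end{split}
\end{equation*}
Hence $J_n\to e^{-t^2/2}\int Z\,d\mu$ in quadratic mean. Integrating in $t$, we find that \eqref{eq.mixing} holds in mean for the random functionals $f_n=\langle\theta_n,Y_n\rangle$, with $\nu=\gamma_1$, whenever $\varphi$ is the Fourier transform of an integrable function. By density this extends to $\varphi\in C_0(\R)$ and $Z\in L^1(\mu)$. It then extends to $\varphi\in C(\RR)$, since the limit $\gamma_1$ has mass $1$ on $\R$. For finitely many pairs $(Z,\varphi)$ and large $n$, one value of $\theta_n$ therefore makes all the errors small. Thus $\gamma_1\in\LL$, and Lemma~\ref{lem.A} applies.

\medskip

\emph{Case (c).} For $y\in\R^\N$, the set of sequences which eventually agree with $y$ is a tail event. It lies in a countable union of finite-dimensional subspaces, so its measure is not $1$, and hence is $0$. By Fubini's theorem, for each $n\geq2$ there is $\ell>n$ with
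$$
\PP\big(X_i=X_i' \text{ for } n<i\leq\ell\big) \, < \, n^{-2}.
$$
By Fubini's theorem again, almost every linear combination $f_n$ of the coordinates $x_{n+1},\ldots,x_\ell$ satisfies $\PP(f_n(X)=f_n(X'))<n^{-2}$. Fix such an $f_n$. Its atoms have mass less than $1/n$. Subtracting a constant, we may assume that $0$ is a median of $f_n$.

Let $0<u<\frac12$. Since $\mu(f_n=0)<\frac12$, there is $s_n>0$ with
$$
\mu\big(|f_n|>s_n\big) \, \leq \, u \, \leq \, \mu\big(|f_n|\geq s_n\big).
$$
Along a subsequence, the laws of $f_n/s_n$ converge on $\RR$ to some $\nu_u$. By reverse martingale convergence and triviality of the tail, the conditional expectation of any $Z\in L^1(\mu)$ given $(x_i)_{i>n}$ tends to $\int Z\,d\mu$ in $L^1(\mu)$. Hence $\nu_u\in\LL$. By the portmanteau theorem, $0$ is a median of $\nu_u$, and
$$
\nu_u\big(|t|>1\big) \, \leq \, u \, \leq \, \nu_u\big(|t|\geq1\big).
$$
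In particular, $\nu_u$ is not a point mass.

Suppose first that every $\nu_u$ charges $\{-\infty,+\infty\}$. After a reflection it charges $+\infty$, so that $\int t_+\,d\nu_u=\infty$. As $a\downarrow0$, the integral $\int\min(a|t|,1)\,d\nu_u$ tends to $\nu_u(\{\pm\infty\})\leq u$. Since $u$ is arbitrarily small, Lemma~\ref{lem.B} applies.

Otherwise, some $\nu_u$ is carried by $\R$. Its convolution with its reflection is a symmetric law $\nu\in\LL$ on $\R$ which is not a point mass. If $\nu$ has infinite first moment, its images under $t\mapsto at$ with $a\downarrow0$ satisfy the hypothesis of Lemma~\ref{lem.B}. If $\nu$ has finite first moment and unbounded support, Lemma~\ref{lem.A} applies. Finally, if $\nu$ has bounded support, the central limit theorem and the stability properties of $\LL$ give $\gamma_1\in\LL$, and Lemma~\ref{lem.A} applies again.
\end{proof}

Theorem~\ref{thm.general} does not classify all measures, and some hypothesis is needed for the existence of a hollow set of full measure. This can be seen from \eqref{eq.hst}. Let $G$ have the standard Gaussian law $\gamma$ on $\R^\N$, and let $\mu$ be the law of $SG$, where $S$ is positive, unbounded and independent of $G$. We show that no convex Borel set $C$ with $\mu(C)=1$ is hollow.

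Replacing $C$ by $C\cap(-C)$, we may assume it symmetric. By Fubini's theorem, there is $r$ with $\gamma(C/r)=1$ and $\PP(S\leq r/q)>0$. Choose a compact set $A\subset C/r$ with $\gamma(A)\geq c$. Its $q$-fold sum $A_q$ is compact and lies in $(q/r)C$. Let $P_n$ be the projection onto the first $n$ coordinates. By \eqref{eq.hst}, there are compact convex sets $K_n\subset P_nA_q$ with $\gamma_n(K_n)\geq\frac12$. Completed by zero coordinates, they lie in a fixed compact box of $\R^\N$. A subsequence therefore converges in the Hausdorff metric to a compact convex set $K\subset A_q$. Every neighborhood of $K$ contains $P_n^{-1}(K_n)$ for large $n$ in this subsequence, so $\gamma(K)\geq\frac12$. By log-concavity of $\gamma$, the symmetric set $K'=\frac12(K-K)$ also has measure at least $\frac12$. The compact convex set $(r/q)K'$ lies in $C$, and its $\mu$-measure is at least $\frac12\,\PP(S\leq r/q)>0$.

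When $k/S^2$ has the chi-square law with $k$ degrees of freedom, $\mu$ is a Student measure, which is $(-1/k)$-concave in the sense of \cite{B74}. The existence of a hollow set of full measure in case (a) therefore does not extend to all infinite-dimensional $s$-concave measures, for any $s<0$.

\end{document}
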